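\documentclass{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}

\begin{document}
\title[Failure of heat-flow monotonicity]{A short proof of the failure of heat-flow
monotonicity for the Hausdorff--Young inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett, Bez and Carbery showed that a heat-flow quantity attached to the
Hausdorff--Young inequality, which is nondecreasing when the exponent $q$ is an
even integer, may be strictly decreasing at all small times for any other
finite $q>2$. We give a short proof of their theorem in its full range of
exponents. The sign of the derivative is read off from two consecutive Taylor
coefficients of $(1+z^2+z^{2k+1})^{q/2}$, and the error is controlled by a
single pointwise inequality.
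\end{abstract}
\maketitle

Fix $d\in\N$, and normalise the heat kernel and the Fourier transform on $\R^d$ by
\begin{equation*}
H_t(x)=t^{-d/2}e^{-\pi|x|^2/t},\qquad
\widehat{f}(\xi)=\int_{\R^d}e^{-2\pi i x\cdot\xi}f(x)\,dx.
\end{equation*}
A prime on an exponent denotes its H\"older conjugate. Given
$2\leq q\leq p'\leq\infty$ and a positive finite Borel measure $\mu$ on $\R^d$,
put $u(t,\cdot)=H_t*\mu$ and
\begin{equation*}
Q_{p,q}(t)=t^{\frac{d}{2}\left(\frac{1}{q}-\frac{1}{p'}\right)}
\left\|\widehat{u(t,\cdot)^{1/p}}\right\|_q,\qquad t>0.
\end{equation*}
For even integers $q$ this function is nondecreasing, as a consequence of the
heat-flow proofs of the Brascamp--Lieb inequalities in \cite{CLL} and
\cite{BCCT}; see the Appendix of \cite{BBC}. The exponent $q=\infty$ belongs
with the even integers, since then $p=1$ and $Q_{1,\infty}$ is the constant
$\mu(\R^d)$. Bennett, Bez and Carbery \cite{BBC} proved that monotonicity fails
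in every remaining case, and our aim is to give a simpler proof of their result.

\begin{theorem}[\cite{BBC}]\label{t:main}
Suppose that $d\in\N$, that $q\in(2,\infty)$ is not an even integer, and that
$q\leq p'\leq\infty$. Then, for some positive finite Borel measure $\mu$ on
$\R^d$ and some $t_0>0$, the function $Q_{p,q}$ is strictly decreasing on
$(0,t_0)$.
\end{theorem}

On the line our example is
\begin{equation}\label{e:mu}
\mu=\delta_0+r^{2p}\delta_2+r^{(2k+1)p}\delta_{2k+1},\qquad
k=\lceil q/2\rceil+1,
\end{equation}
where $r>0$ is small in terms of $q$ alone; an admissible value is recorded in
the Appendix. As in \cite{BBC}, a rescaling turns $u$ into a sum of gaussians of
fixed width whose centres slide apart as $t\to0$. We work in this picture
throughout, since the relevant norms are then bounded uniformly in time.

The interest of $Q_{p,q}$ comes from the case $q=p'$ and $d\mu=|f|^p\,dx$. For
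well-behaved $f$ it then runs from $\|\widehat{|f|}\|_{p'}$ at $t=0$ to
$\|f\|_p$ times the sharp Hausdorff--Young constant at $t=\infty$. For even $q$
its monotonicity yields Babenko's inequality \cite{Babenko}, while
Theorem~\ref{t:main} obstructs this route to Beckner's theorem \cite{Beckner}
for general $q$. Other monotone quantities do lead to Beckner's theorem; see
Janson \cite{Janson}, Ivanisvili and Volberg \cite{IV}, and Qiu and Xiong
\cite{QX}.

The only earlier proof of Theorem~\ref{t:main} that we know of is the one in
\cite{BBC}, and we owe our overall plan to it. One places three masses at
integers, replaces the $p$th root of a sum of gaussians by the sum of the $p$th
roots, and uses a negative binomial coefficient to make the first Fourier
coefficient of the $q$th power of the modulus of a trinomial negative. In
\cite{BBC} the masses sit at $0$, $m$ and $n$, and the sign is obtained by
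showing that every nonzero term of a double series is negative. This rests on
two lemmas about the integer solutions of $\alpha m+\beta n=\pm1$. For $p>1$ a
second, widely spaced, choice of $m$ and $n$ is made, and the derivative of the
error is split into four terms. One of these is estimated by cutting the line
into seven intervals, and the other three are left to the reader.

Two observations remove this work. First, for the measure \eqref{e:mu} the sign
is decided by a single product of Taylor coefficients, so no arithmetic is
needed. The device of weighting a trinomial by powers of a small $r$ and keeping
only the lowest order term is due to Boas \cite{Boas}, who applied it to
$1+rz\pm r^Nz^N$ in the majorant problem of Hardy and Littlewood \cite{HL}; see
also the account in \cite{Krenedits}. Second, the inequality \eqref{e:key}
below bounds the error and its derivative at once, on the whole line and for
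all admissible $p$, and it only needs the masses to be a distance $2$ apart.
Beyond calculus and H\"older's inequality, we use only the classical
Hausdorff--Young inequality $\|\widehat f\|_q\leq\|f\|_{q'}$ for $q\geq2$.

\section*{Proof of Theorem \ref{t:main}}

The quantity $Q_{p,q}$ is multiplicative under tensor products of measures, and
by scaling it is a positive constant for $\delta_0$. We may therefore assume
that $d=1$. Note that $1\leq p<2$. Let $\mu$ be given by \eqref{e:mu}, with
$r\in(0,1/2)$ to be chosen. For $s>0$ and $j\in\{0,2,2k+1\}$ define
\begin{equation*}
g_j(s,x)=r^je^{-\pi(x-js)^2},\qquad
F=\Big(\sum_jg_j^p\Big)^{1/p},\qquad G=\sum_jg_j.
\end{equation*}
Norms and Fourier transforms are taken in $x$. Estimates are for $s\geq1$, with
implicit constants independent of $s$.

If $s=(pt)^{-1/2}$ then $u(t,x)^{1/p}=t^{-1/(2p)}F(s,sx)$. Dilation by $s$
multiplies the $L^q$ norm of the Fourier transform by $s^{-1/q'}$, so the powers
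of $t$ cancel and
\begin{equation*}
Q_{p,q}(t)=p^{1/(2q')}\|\widehat F\|_q.
\end{equation*}
Thus we must show that $\|\widehat F\|_q^q$ is strictly increasing for large
$s$. We first do this with $G$ in place of $F$.

\begin{lemma}\label{l:main}
If $r$ is small enough in terms of $q$, then there is $c>0$ such that
\begin{equation*}
\frac{d}{ds}\|\widehat G\|_q^q=cse^{-\pi s^2/q}+O\big(se^{-4\pi s^2/q}\big).
\end{equation*}
\end{lemma}

\begin{proof}
Let $P(z)=1+z^2+z^{2k+1}$, so that
$\widehat G(\xi)=e^{-\pi\xi^2}P(re^{-2\pi is\xi})$. For $|z|\leq1/2$ we have
$|P(z)-1|\leq1/2$, and hence $P(z)^{q/2}=\sum_{n\geq0}b_nz^n$ there, with $b_n$
real and $b_n=O(2^n)$. Writing $|P|^q=|P^{q/2}|^2$ and integrating term by term
gives
\begin{equation*}
\|\widehat G\|_q^q
=q^{-1/2}\sum_{m,n\geq0}b_mb_nr^{m+n}e^{-\pi(m-n)^2s^2/q}.
\end{equation*}
As $b_nr^n$ decays geometrically, we may differentiate term by term. The terms
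with $m=n$ are constant, those with $|m-n|\geq2$ contribute
$O(se^{-4\pi s^2/q})$, and those with $|m-n|=1$ contribute $cse^{-\pi s^2/q}$,
where
\begin{equation}\label{e:c}
c=-4\pi q^{-3/2}\sum_{n\geq0}b_nb_{n+1}r^{2n+1}.
\end{equation}
Now
\begin{equation*}
P(z)^{q/2}=(1+z^2)^{q/2}+\tfrac q2z^{2k+1}+O(z^{2k+2})
\qquad\text{as }z\to0.
\end{equation*}
So $b_n=0$ for all odd $n<2k$, and the first nonzero product in \eqref{e:c} is
\begin{equation}\label{e:sign}
b_{2k}b_{2k+1}=\frac q2\binom{q/2}{k}
=\frac q2\cdot\frac{\frac q2(\frac q2-1)\cdots(\frac q2-k+1)}{k!}.
\end{equation}
Since $q/2$ is not an integer, $k-2<q/2<k-1$. The last factor in the numerator
is therefore negative and the others are positive. Hence $c>0$ for small $r$.
\end{proof}

Fix such an $r$. Next we show that $F$ and $G$ differ by much less than the main
term in Lemma~\ref{l:main}.

\begin{lemma}\label{l:error}
We have $\|G-F\|_{q'}+\|\partial_s(G-F)\|_{q'}=O(se^{-\pi s^2})$.
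\end{lemma}

\begin{proof}
Put $\theta_j=(g_j/F)^{p-1}$. Then $F=\sum_j\theta_jg_j$ and
$\partial_sF=\sum_j\theta_j\partial_sg_j$, and so
\begin{equation}\label{e:diff}
G-F=\sum_j(1-\theta_j)g_j,\qquad
\partial_s(G-F)=\sum_j2\pi j(x-js)(1-\theta_j)g_j.
\end{equation}
Since $g_j\leq F\leq G$ and $0\leq p-1\leq1$, we have $g_j/G\leq\theta_j\leq1$.
Consequently
\begin{equation}\label{e:key}
0\leq(1-\theta_j)g_j\leq\sum_{l\neq j}\frac{g_jg_l}{G}
\leq\sum_{l\neq j}\sqrt{g_jg_l}.
\end{equation}
Distinct indices satisfy $|j-l|\geq2$, so with $y=x-(j+l)s/2$,
\begin{equation*}
\sqrt{g_jg_l}=r^{(j+l)/2}e^{-\pi(j-l)^2s^2/4}e^{-\pi y^2}
\leq e^{-\pi s^2}e^{-\pi y^2}.
\end{equation*}
As $x-js=y+O(s)$, inserting these bounds into \eqref{e:diff} proves the lemma.
\end{proof}

It remains to combine the two lemmas. Let $J(z)=|z|^{q-2}\overline z$ for
$z\in\C$. The mean value inequality gives
$|J(z)-J(w)|\leq(q-1)(|z|+|w|)^{q-2}|z-w|$, and then H\"older's inequality gives
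\begin{equation}\label{e:lip}
\|J(A)-J(B)\|_{q'}\leq(q-1)\big(\|A\|_q+\|B\|_q\big)^{q-2}\|A-B\|_q
\end{equation}
for $A,B\in L^q$. In particular the functional $A\mapsto\|A\|_q^q$, whose
derivative in the direction $B$ is $q\operatorname{Re}\int J(A)B$, is
continuously differentiable on $L^q$.

Both $|\partial_sF|$ and $|\partial_sG|$ are at most $\sum_j|\partial_sg_j|$,
so by dominated convergence $F$ and $G$ are differentiable functions of $s$
with values in $L^{q'}$. Moreover $F$, $G$ and $\partial_sG$ are bounded in
$L^{q'}$ uniformly in $s$, because $F\leq G$ and each $g_j$ is a translate of a
fixed gaussian. By the Hausdorff--Young inequality, these facts and
Lemma~\ref{l:error} hold equally for the Fourier transforms in $L^q$. The chain
rule, H\"older's inequality and \eqref{e:lip} now yield
\begin{align*}
\frac1q\frac{d}{ds}\Big(\|\widehat F\|_q^q-\|\widehat G\|_q^q\Big)
&=\operatorname{Re}\int J(\widehat F)\,\partial_s(\widehat F-\widehat G)
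+\operatorname{Re}\int\big(J(\widehat F)-J(\widehat G)\big)\,\partial_s\widehat G\\
&=O\Big(\|\partial_s(\widehat F-\widehat G)\|_q+\|\widehat F-\widehat G\|_q\Big)
=O\big(se^{-\pi s^2}\big).
\end{align*}
Since $q>1$, Lemma~\ref{l:main} shows that
\begin{equation*}
\frac{d}{ds}\|\widehat F\|_q^q=(c+o(1))\,se^{-\pi s^2/q}
\qquad\text{as }s\to\infty.
\end{equation*}
This is positive for all large $s$, which proves Theorem~\ref{t:main}. \qed

\section*{Appendix: An explicit value of $r$}

The proof above does not need a value of $r$, but one is easily found. Let
$a=\big|\binom{q/2}{k}\big|=|b_{2k}|$. We claim that Lemma~\ref{l:main} holds
whenever
\begin{equation*}
0<r^2\leq2^{-q-4k-4}a.
\end{equation*}
Indeed, $|P|\leq2$ on the circle $|z|=1/2$, so Cauchy's estimates give
$|b_n|\leq2^{q/2+n}$. In particular $a\leq2^{q/2+2k}$, which forces $r\leq1/4$.
By \eqref{e:sign},
\begin{equation*}
\sum_{n\geq0}b_nb_{n+1}r^{2n+1}
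\leq-\frac q2ar^{4k+1}+\frac{2^q(2r)^{4k+3}}{1-4r^2}
<r^{4k+1}\big(2^{q+4k+4}r^2-a\big)\leq0,
\end{equation*}
and so the constant $c$ in \eqref{e:c} is positive.

\end{document}
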